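\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharply 2-transitive groups of characteristic 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\section*{Abstract}
Sharply $2$-transitive groups of characteristic $3$ always come from near-fields, while those of large prime characteristic need not. We study the first undecided characteristic, which is $5$. We prove that in this characteristic every product of three involutions has order dividing $10$. We deduce that such a group has the form $N^\times\ltimes N$, with $N$ a near-field, if and only if its point stabilizers have no element of order $5$. No linearity or finiteness assumption is made. The proof uses a finite quotient of the braid group on three strands.

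\section{Introduction}
Let $\Gamma$ be a sharply $2$-transitive group, that is, a permutation group acting regularly on the ordered pairs of distinct points. One says that $\Gamma$ \emph{splits} if it is the affine group $N^\times\ltimes N$ of a near-field $N$. Finite sharply $2$-transitive groups split \cite{Z}, and for many years the same was expected of infinite ones.

The answer turned out to depend on the characteristic of $\Gamma$ (see Section \ref{sec:s2t}). Glasner and Gulko \cite{GG} proved splitting for linear groups, provided that neither the group nor the field has characteristic $2$. Glauberman, Mann and Segev \cite{GMS} removed the condition on the field. Non-split groups were then constructed in characteristic $2$ by Rips, Segev and Tent \cite{RST}, in characteristic $0$ by Rips and Tent \cite{RT}, and in every sufficiently large prime characteristic by Amelio, Andr\'e and Tent \cite{AAT}. In characteristic $3$, by contrast, every sharply $2$-transitive group splits. This is a theorem of Kerby and Wefelscheid from 1972; see \cite[Theorem 9.5]{K} or \cite{Tu}. What is left of the original problem is the following.

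\begin{question}\label{q:main}
Let $p\geq5$ be a prime below the range covered by \cite{AAT}. Does every sharply $2$-transitive group of characteristic $p$ split?
\end{question}

The splitting theorems for these primes that are known to us impose strong hypotheses. For instance, any three involutions are assumed to generate a solvable or a linear group \cite{GMS}, or the point stabilizer is assumed to have exponent $3$ or $6$ \cite{M}, or to be a nilpotent $\{2,3\}$-group without elements of order $9$ \cite{J}. See \cite{T} for a recent survey.

Our first result is an identity which holds in characteristic $5$ with no further hypothesis.

\begin{theorem}\label{thm:law}
Let $\Gamma$ be a sharply $2$-transitive group of characteristic $5$. Then $(abc)^{10}=1$ for all involutions $a,b,c\in\Gamma$.
\end{theorem}

It follows that in this characteristic splitting is determined by the orders of the elements alone.

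\begin{theorem}\label{thm:main}
Let $\Gamma$ be a sharply $2$-transitive group of characteristic $5$, and let $\Gamma_x$ be a point stabilizer. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ splits.
\item[(ii)] $\Gamma_x$ has no element of order $5$.
\item[(iii)] $\Gamma$ has no element of order $10$.
\item[(iv)] The set of elements of order $5$ in $\Gamma_x$ has cardinality smaller than $|\Gamma|$.
\end{enumerate}
\end{theorem}

For example, $\Gamma$ splits whenever $\Gamma_x$ is a $\{2,3\}$-group, or an extension of a torsion-free group by such a group. Theorem \ref{thm:main} falls short of a full answer to Question \ref{q:main} for $p=5$, because we do not prove that (ii) always holds. It shows that $5$-torsion in the stabilizer is the only possible obstruction.

We give two applications. The first is in the spirit of \cite{M} and makes no assumption on the characteristic.

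\begin{cor}\label{cor:exp}
Let $q$ be a prime such that $2q+1$ and $4q+1$ are both composite, for example $q=17$ or $q=19$. Then every sharply $2$-transitive group whose point stabilizers have exponent $4q$ splits.
\end{cor}

The second concerns groups of finite Morley rank. Clausen and Tent showed that a non-split sharply $2$-transitive group of finite Morley rank in which the centralizers of translations are strongly minimal would be simple, and hence a counterexample to the Cherlin--Zilber conjecture (\cite{CT}; see also \cite[Proposition 5.5]{T}). We exclude this configuration in characteristic $5$.

\begin{cor}\label{cor:fmr}
Let $\Gamma$ be a sharply $2$-transitive group of finite Morley rank and characteristic $5$, in which the centralizers of translations are strongly minimal. Then $\Gamma\cong K^\times\ltimes K$ for an algebraically closed field $K$.
\end{cor}

To prove Theorem \ref{thm:law} we let the braid group on three strands act on triples of involutions by the classical Hurwitz moves. In characteristic $p$ the $p$-th powers of the standard generators act trivially. For $p=5$ the corresponding quotient of the braid group is finite, by a theorem of Coxeter \cite{C}. On the other hand, the generator of the center acts on $(a,b,c)$ as conjugation by $abc$, and this bounds the order of $abc$. The closest use of these quotients known to us is by Dlugie \cite{D}. He relates them to the quotients of a free group by the powers of its primitive elements, which were studied by Bou-Rabee and Hooper \cite{BH}.

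\section{Preliminaries}
\subsection{Sharply $2$-transitive groups}\label{sec:s2t}
The facts collected here are standard; proofs can be found in \cite{K} and in \cite[Section 2]{GG}. Let $\Gamma$ act sharply $2$-transitively on a set $\Omega$, from the left, and let $J$ be its set of involutions. We write $J^k$ for the set of products of $k$ involutions.

Any two distinct points are interchanged by exactly one element of $\Gamma$, and this element is an involution. The set $J$ is a single conjugacy class. If involutions fix no point, $\Gamma$ is said to have characteristic $2$. Otherwise the following hold.
\begin{enumerate}
\item[(F1)] Each stabilizer $\Gamma_x$ contains exactly one involution $\sigma_x$, and $\Gamma_x=C_\Gamma(\sigma_x)$. The map $x\mapsto\sigma_x$ identifies the action on $\Omega$ with the action on $J$ by conjugation. In particular, only the identity commutes with two distinct involutions.
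\item[(F2)] The elements of $J^2\setminus\{1\}$, called \emph{translations}, fix no point and form a single conjugacy class. Their order is either an odd prime $p$ or infinite.
\end{enumerate}
In this case the \emph{characteristic} of $\Gamma$ is $p$ or $0$ respectively. We will recognize split groups by the following criterion.

\begin{theorem}[{\cite[Theorem 7.6C]{DM}}]\label{thm:dm}
A sharply $2$-transitive group splits if it has a non-trivial abelian normal subgroup whose non-identity elements fix no point.
\end{theorem}

\subsection{Lines}
In this subsection $\Gamma$ has odd prime characteristic $p$. The geometry described here is well known (see \cite[Section 11.4]{BN} and \cite{CT}), and we include the short proofs.

\begin{defi}
The \emph{line} of a translation $\tau$ is the set
$$\ell(\tau)=\{a\in J : a\tau a=\tau^{-1}\}.$$
\end{defi}

If $\tau=ab$ with $a,b\in J$, then $a,b\in\ell(\tau)$. By (F2) all lines are conjugate, so they all have the same cardinality.

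\begin{lemma}\label{lem:lines}
Let $\tau$ be a translation and let $a\in\ell(\tau)$.
\begin{enumerate}
\item[(a)] $C_\Gamma(\tau)$ is abelian and $\ell(\tau)=a\,C_\Gamma(\tau)$.
\item[(b)] Any two distinct involutions lie on exactly one line.
\item[(c)] If $\ell(\tau)=J$, then $\Gamma$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=C_\Gamma(\tau)$. The product of two elements of $\ell(\tau)$ lies in $C$, so $\ell(\tau)\subseteq aC$.

(a) Let $\gamma\in C$ and put $b=\gamma a\gamma^{-1}\in\ell(\tau)$. The element $w=(ba)^{(p+1)/2}$ lies in $C$ and is inverted by $a$. Therefore $waw^{-1}=w^2a=b$. Hence $w^{-1}\gamma$ commutes with $a$ and with $\tau$, and so with the two distinct involutions $a$ and $a\tau$. By (F1), $\gamma=w$. Thus $a$ inverts every element of $C$, and $C$ is abelian. Each element of $aC$ now has trivial square and inverts $\tau$, so it belongs to $\ell(\tau)$.

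(b) Distinct involutions $a,b$ lie on $\ell(ab)$. Suppose that they also lie on $\ell(\tau)$. Then $ab$ commutes with $\tau$. Both centralizers are abelian by (a), so $C_\Gamma(ab)=C_\Gamma(\tau)$. Applying (a) again gives $\ell(ab)=\ell(\tau)$.

(c) If $J=aC$ then $J^2=C$. This is a non-trivial abelian normal subgroup, and by (F2) Theorem \ref{thm:dm} applies to it.
\end{proof}

\subsection{A finite quotient of the braid group}
The next lemma is part of Coxeter's description of the group $B$ below, which has order $600$ \cite{C}. We derive it from two classical facts about $A_5$: it has the presentation $\langle u,v\mid u^2=v^3=(v^{-1}u)^5=1\rangle$, and its Schur multiplier $H_2(A_5,\Z)$ has order $2$.

\begin{lemma}\label{lem:cox}
In the group $B=\langle s,t\mid sts=tst,\ s^5=1\rangle$ we have $(st)^{30}=1$.
\end{lemma}

\begin{proof}
Put $u=sts$ and $v=st$, so that $s=v^{-1}u$ and $t=u^{-1}v^2$. In these generators
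$$B=\langle u,v\mid u^2=v^3,\ (v^{-1}u)^5=1\rangle .$$
Thus $z=u^2=v^3$ is central, and $B/\langle z\rangle\cong A_5$. The exact sequence
$$H_2(A_5,\Z)\longrightarrow\langle z\rangle\longrightarrow B/[B,B]$$
of this central extension shows that $\langle z\rangle\cap[B,B]$ has order at most $2$. From the first presentation, $B/[B,B]$ has order $5$. Hence $z^5\in\langle z\rangle\cap[B,B]$, and $(st)^{30}=z^{10}=1$.
\end{proof}

\section{Proofs of the theorems}
The first step does not involve a permutation representation.

\begin{prop}\label{prop:hurwitz}
Let $G$ be a group, and let $D\subseteq G$ be a set of involutions which is closed under conjugation. Assume that $(ab)^5=1$ for all $a,b\in D$. Then for all $a,b,c\in D$ the element $(abc)^{10}$ commutes with each of $a$, $b$ and $c$.
\end{prop}

\begin{proof}
Define two maps from $D\times D\times D$ to itself by
$$s(a,b,c)=(aba,\,a,\,c),\qquad t(a,b,c)=(a,\,bcb,\,b).$$
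Both are bijections, and both preserve the product $g=abc$ of the three entries.

The map $s$ multiplies the first two entries on the left by their product $ab$, and it leaves that product unchanged. Hence
$$s^k(a,b,c)=\bigl((ab)^ka,\ (ab)^kb,\ c\bigr),$$
and so $s^5=1$. Composing maps from right to left, and using $abcba=gcg^{-1}$, we find
\begin{equation}\label{eq:st}
st(a,b,c)=(gcg^{-1},\,a,\,b).
\end{equation}
Consequently
$$sts(a,b,c)=(gcg^{-1},\,aba,\,a)=tst(a,b,c).$$
So $s$ and $t$ satisfy the relations of Lemma \ref{lem:cox}, and $(st)^{30}=1$.

Applying \eqref{eq:st} three times gives
$$(st)^3(a,b,c)=(gag^{-1},\,gbg^{-1},\,gcg^{-1}).$$
The product of this triple is again $g$. Therefore $(st)^{30}$ conjugates each entry by $g^{10}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
If $a=b=c$, then $abc$ is an involution. Otherwise Proposition \ref{prop:hurwitz}, applied with $D=J$, shows that $(abc)^{10}$ commutes with two distinct involutions. By (F1) it is trivial.
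\end{proof}

A product of three involutions need not have a fixed point. The next proposition shows that in a non-split group many of them do.

\begin{prop}\label{prop:many}
Let $\Gamma$ be a sharply $2$-transitive group of odd prime characteristic which does not split, and let $x\in\Omega$. Then $\Gamma$ is infinite and $|J^3\cap\Gamma_x|=|\Gamma|$.
\end{prop}

\begin{proof}
Finite sharply $2$-transitive groups split \cite{Z}, so $\Gamma$ is infinite and $|\Gamma|=|\Omega|=|J|$. Fix a point $y\neq x$. Let $U$ be the set of translations which take $x$ to $y$, and put $m=|U|$. If $b$ is the involution interchanging $x$ and $y$, then $\tau\mapsto b\tau$ is an injection of $U$ into $J^3\cap\Gamma_x$. It therefore suffices to prove that $|J|\leq m^2$.

We claim that
\begin{equation}\label{eq:cover}
J=\bigcup_{\tau\in U}\ell(\tau).
\end{equation}
Given $a\in J$, choose an involution $c$ which takes the point $ax$ to $y$. If $ax\neq y$ we take the involution interchanging these points, and if $ax=y$ we take $\sigma_y$. Then $ca$ takes $x$ to $y$, so $ca\in U$. Also $a\in\ell(ca)$. This proves \eqref{eq:cover}.

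Let $\lambda$ be the common cardinality of the lines. We show that $\lambda\leq m$. Suppose first that some line is not of the form $\ell(\tau)$ with $\tau\in U$. By Lemma \ref{lem:lines}(b) it meets each line in \eqref{eq:cover} at most once, so $\lambda\leq m$. In the remaining case there are at most $m$ lines altogether. Since $\Gamma$ does not split, Lemma \ref{lem:lines}(c) provides a line $\ell$ and an involution $a\notin\ell$. The lines joining $a$ to the elements of $\ell$ are pairwise distinct, by Lemma \ref{lem:lines}(b). So again $\lambda\leq m$.

Now \eqref{eq:cover} gives $|J|\leq m\lambda\leq m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Let $\Gamma=N^\times\ltimes N$. The translations are the non-trivial elements of the additive group $N$, so this group is abelian of exponent $5$. Suppose that $\gamma\in\Gamma_x$ has order $5$. The conjugates of a translation under $\langle\gamma\rangle$ generate a non-trivial finite $5$-group normalized by $\gamma$. Hence $\gamma$ commutes with some translation $\tau$. But then $\gamma$ fixes the two distinct points $x$ and $\tau x$, which is impossible.

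(ii)$\Leftrightarrow$(iii). If $\gamma\in\Gamma_x$ has order $5$, then $\sigma_x\gamma$ has order $10$. Conversely, an element $\gamma$ of order $10$ commutes with the involution $\gamma^5$. By (F1) it lies in a conjugate of $\Gamma_x$, and $\gamma^2$ has order $5$.

(ii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Let $\kappa$ be the number of elements of order $5$ in $\Gamma_x$. The only involution of $\Gamma_x$ is the central element $\sigma_x$. So every solution of $\gamma^{10}=1$ in $\Gamma_x$ has the form $\delta$ or $\sigma_x\delta$, where $\delta\in\Gamma_x$ and $\delta^5=1$. By Theorem \ref{thm:law},
$$|J^3\cap\Gamma_x|\leq 2(\kappa+1).$$
If $\Gamma$ does not split, then by Proposition \ref{prop:many} the left-hand side is the infinite cardinal $|\Gamma|$. This forces $\kappa=|\Gamma|$, contrary to (iv).
\end{proof}

\begin{rmk}
The same argument recovers the theorem of Kerby and Wefelscheid. If the relation $s^5=1$ in Lemma \ref{lem:cox} is replaced by $s^3=1$, then $B/\langle z\rangle\cong A_4$, whose multiplier also has order $2$. This time $z$ itself lies in $[B,B]$. Hence $z^2=1$, so $(abc)^2=1$, and Proposition \ref{prop:many} gives splitting. For $p\geq7$ the quotient $B/\langle z\rangle$ is the infinite triangle group of type $(2,3,p)$, and the argument does not apply.
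\end{rmk}

It remains to prove the two applications.

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The stabilizer $\Gamma_x$ contains an involution $a=\sigma_x$, so the characteristic is not $2$. Let $b\neq a$ be another involution and put $\tau=ba$. For each integer $r$ with $\tau^r\neq1$, (F1) provides an element $\gamma\in\Gamma_x$ which conjugates $b=\tau a$ to $\tau^ra$. Then $\gamma\tau\gamma^{-1}=\tau^r$. Since $\gamma^{4q}=1$, we get $\tau^{r^{4q}-1}=1$.

Taking $r=2$ shows that the characteristic is a prime $p$. Taking $r$ to be a primitive root modulo $p$ shows that $p-1$ divides $4q$. The assumption on $q$ leaves only $p=3$ and $p=5$. In characteristic $3$ the group splits. In characteristic $5$ we note that $q\neq5$, because $11$ is prime. Hence condition (ii) of Theorem \ref{thm:main} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fmr}]
An infinite split sharply $2$-transitive group of finite Morley rank and characteristic different from $2$ is the affine group of an algebraically closed field \cite{ABW}. So we assume that $\Gamma$ does not split, and derive a contradiction.

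By (F1) and Lemma \ref{lem:lines}, the action and the failure of splitting are expressed by first-order conditions on involutions. We may therefore pass to an elementary extension and assume that $\Gamma$ is saturated. By the result of Clausen and Tent quoted in the introduction, $\Gamma$ is simple. In particular it is connected, so $\Gamma$ and each of its conjugacy classes have Morley degree $1$.

Let $n=\rk J$ and $T=J^2\setminus\{1\}$. By (F1), the stabilizers have rank $n$ and $\Gamma$ has rank $2n$. By (F2) and the hypothesis on centralizers, $\rk T=2n-1$.

\smallskip
\emph{Step 1: the set $Y=\{\gamma\in\Gamma:\gamma^{10}=1\}$ has rank at most $2n-1$.}
The set
$$X=\bigsqcup_{x\in\Omega}\bigl(\Gamma_x\setminus\{1,\sigma_x\}\bigr)$$
has rank $2n$, so its complement has smaller rank. The elements of $X\cap Y$ have order $5$ or $10$. The definable permutation of $X$ which multiplies each element of $\Gamma_x$ by $\sigma_x$ interchanges those of order $5$ with those of order $10$. So these two disjoint sets have the same rank. That rank is less than $2n$, because $\Gamma$ has degree $1$.

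\smallskip
\emph{Step 2: a non-trivial element almost preserves $T$.}
Put
$$S=\{\gamma\in\Gamma:\rk(T\cap\gamma^{-1}T)=2n-1\}.$$
This is a subgroup because $T$ has degree $1$, and it is normal because $T$ is a conjugacy class. We show that $S\neq1$.

Choose independent generic elements $a\in J$ and $\tau\in T$, and put $g=a\tau$. Then $g$ has rank $2n-1$ over $a$. By Theorem \ref{thm:law} we have $g\in Y$, so by Step 1 its rank over the empty set is at most $2n-1$. Hence $g$ is independent from $a$. By symmetry, $a$ is generic in $J$ over $g$. The set
$$F=\{c\in J: cg\in T\}$$
is definable over $g$ and contains $a$, so it has rank $n$.

Choose $b\in F$ of rank $n$ over $\{a,g\}$. Then $b\neq a$, and $g$ is independent from $\{a,b\}$. Thus $\tau=ag$ has rank $2n-1$ over $\{a,b\}$. Since $\tau\in T$ and $(ba)\tau=bg\in T$, we obtain $1\neq ba\in S$.

\smallskip
By simplicity, $S=\Gamma$. Now take $\gamma$ generic in $\Gamma$, and take $\tau'\in T\cap\gamma^{-1}T$ of rank $2n-1$ over $\gamma$. These two elements are independent, so $\gamma\tau'$ has rank $2n$. But $\gamma\tau'$ lies in $T$, which has rank $2n-1$. This is the desired contradiction.
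\end{proof}

\end{document}
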